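\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\AC}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\km}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem \ref{main}}
\newtheorem*{introcor}{Corollary \ref{finite}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Projectives in recollements of length categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wiggins showed that an $\Ext^1$-finite recollement of length categories with finitely many simple objects has enough projectives exactly when its two outer categories do. We give a short, self-contained proof. Having enough projectives amounts to a linear bound on the length of an object in terms of the length of its head, and one short exact sequence carries this bound across a recollement. Neither universal extensions nor $\Ext^2$ are needed.
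\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An abelian category $\AC$ is a {\em recollement} of a Serre subcategory $\AC_Z$ and the corresponding quotient category $\AC_U$ when each functor in the sequence
\begin{equation}\label{rec}
\AC_Z \xrightarrow{\ i_*\ } \AC \xrightarrow{\ j^*\ } \AC_U
\end{equation}
has adjoints on both sides. The notion comes from the work of Beilinson, Bernstein and Deligne \cite{BBD82}, where perverse sheaves on a space are glued from those on a closed subspace $Z$ and on its complement $U$. In algebra, an idempotent $e$ of a ring $A$ exhibits the category of $A$-modules as a recollement of $A/AeA$-modules and $eAe$-modules.

Projective objects of $\AC_Z$ are usually not projective in $\AC$, so it is not clear that the property of having enough projectives survives gluing. Cipriani and Woolf proved that it does for perverse sheaves, and for hearts of glued $t$-structures under suitable finiteness conditions \cite[Theorem 4.6, Proposition 4.8]{CW22}. Their construction extends one of Beilinson, Ginzburg and Soergel \cite[Theorem 3.2.1]{BGS96}. Wiggins carried it over to recollements of length categories, with no ground field \cite[Theorem 5.10]{Wig23}. This paper gives a simpler proof of Wiggins' theorem.

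The proofs in \cite{CW22} and \cite{Wig23} start from a projective cover $\bar P$ in $\AC_Z$ and form a universal extension of it. They then choose a longest quotient of an auxiliary projective object, among those by which $\bar P$ has an extension with bijective connecting maps. The resulting extension is proved projective by showing that a map into $\Ext^2$ is injective. Further arguments follow projective covers through the recollement functors. We replace all of these steps by an inequality between two integers attached to each object.

\subsection{Outline and statement of results}

In Section \ref{prelim} we prove the standard facts that we need about simple objects and lengths in a recollement.

In Section \ref{covers} we consider a single length category with finitely many simple objects. Write $\ell(X)$ for the length of an object $X$, and $h(X)$ for the length of its head. Proposition \ref{criterion} says that there are enough projectives if and only if, for some constant $c$,
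\[
\ell(X) \leq c\, h(X) \qquad \text{for all objects } X.
\]

In Section \ref{gluing} we show that this inequality glues, which gives the main result.

\begin{introthm}
Let \eqref{rec} be a recollement in which $\AC_Z$ and $\AC_U$ (equivalently, $\AC$) are length categories with finitely many simple objects. Assume that
\[
\dim_{\End_{\AC}(S)} \Ext^1_{\AC}(L,S) < \infty
\]
for all simple objects $L, S$ of $\AC$ with $L \in \AC_Z$ and $S \notin \AC_Z$. Then $\AC$ has enough projectives exactly when $\AC_Z$ and $\AC_U$ do.
\end{introthm}

In \cite{Wig23} finiteness of $\Ext^1$ is assumed for all pairs of simple objects, so this statement contains Wiggins' theorem. The version for injectives follows by duality. We also recover the principal application, \cite[Corollary 5.12]{Wig23}.

\begin{introcor}
A $\km$-linear abelian category stratified by a finite poset is finite over the field $\km$ exactly when all of its strata categories are.
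\end{introcor}

Proposition \ref{criterion} rests on a classical idea. Its proof shows that a longest essential epimorphism is a projective cover, which is dual to the description of injective envelopes as maximal essential extensions by Eckmann and Schopf \cite{ES53}. Paquette \cite[proof of Theorem 2.6]{Paq17} likewise obtains projectives from a bound on the lengths of objects with a given simple head, the bound there being supplied by a generator. The use of $\Ext^1$ to count the generators of a kernel is already present in \cite{CW22} and \cite{Wig23}. Our observation is that this count alone suffices.

A related criterion is due to Gabriel \cite{Gab73} (see \cite[Section 2]{KV17}): an $\Ext^1$-finite length category with finitely many simple objects and bounded Loewy length is the category of finitely generated modules over an artinian ring. One could obtain the projectives in Wiggins' theorem by quoting this result, but that would only move their construction into the citation. For example, the proof of Gabriel's criterion over a field in \cite[Section 4]{BB20} forms a universal extension for each Loewy layer. None of these results is used below.

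\section{Preliminaries}\label{prelim}

This section fixes notation and compares the simple objects and the lengths in the three categories of a recollement. Its two propositions are known (see \cite[Section 1.4]{BBD82}, \cite[Section 4]{Kuh94} and \cite[Section 3]{Wig23}). We prove them so that the paper is self-contained.

\begin{defn}
A sequence \eqref{rec} of abelian categories and additive functors is a {\em recollement} if
\begin{enumerate}
\item[(R1)] there are adjoint triples $(i^*, i_*, i^!)$ and $(j_!, j^*, j_*)$;
\item[(R2)] $i_*$, $j_!$ and $j_*$ are fully faithful;
\item[(R3)] the essential image of $i_*$ is the kernel of $j^*$.
\end{enumerate}
\end{defn}

By (R1), $j^*$ is exact and $j_!$ is right exact. We identify $\AC_Z$ with the Serre subcategory $\ker j^*$ of $\AC$. By (R2), $j^*j_! \simeq \mathrm{Id} \simeq j^*j_*$, and $j^*$ sends the adjunction maps
\[
j_!j^*X \to X \qquad \text{and} \qquad X \to j_*j^*X
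\]
to isomorphisms. The kernels and cokernels of these maps therefore lie in $\AC_Z$. By adjunction, $j_!Y$ has no nonzero quotient in $\AC_Z$, and $j_*Y$ has no nonzero subobject in $\AC_Z$. In particular, the kernel of $X \to j_*j^*X$ is the largest subobject of $X$ lying in $\AC_Z$.

\begin{prop}\label{simples}
In any recollement \eqref{rec} the following hold.
\begin{enumerate}
\item[(i)] If $K \in \AC$ has no nonzero quotient in $\AC_Z$, and $S \notin \AC_Z$ is simple, then $j^* \colon \Hom_{\AC}(K,S) \to \Hom_{\AC_U}(j^*K,j^*S)$ is bijective.
\item[(ii)] If $T \in \AC_U$ is simple, then $j_!T$ has a subobject $N \in \AC_Z$ such that $j_!T/N$ is simple.
\item[(iii)] The functor $j^*$ gives a bijection from the isomorphism classes of simple objects of $\AC$ outside $\AC_Z$ to those of simple objects of $\AC_U$. It induces isomorphisms on their endomorphism rings.
\end{enumerate}
\end{prop}

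\begin{proof}
(i) The kernel of $S \to j_*j^*S$ lies in $\AC_Z$, so it is zero. This gives an exact sequence
\begin{equation}\label{unit}
0 \to S \to j_*j^*S \to C \to 0
\end{equation}
with $C \in \AC_Z$. As $\Hom(K,C) = 0$, we have $\Hom(K,S) \simeq \Hom(K,j_*j^*S) \simeq \Hom(j^*K,j^*S)$, and the composite is the map induced by $j^*$.

(ii) Let $N$ be the largest subobject of $j_!T$ in $\AC_Z$. It is proper since $j^*j_!T \simeq T \neq 0$. If $M \subset j_!T$ is any proper subobject, then $j_!T/M \notin \AC_Z$, so $j^*M$ is a proper subobject of $T$. Thus $j^*M = 0$ and $M \subset N$. Hence $N$ is maximal.

(iii) Let $S \notin \AC_Z$ be simple and let $0 \neq Y \subset j^*S$. The adjoint map $j_!Y \to S$ is nonzero, hence an epimorphism, and applying $j^*$ gives $Y = j^*S$. So $j^*S$ is simple. By (i), $j^*$ is fully faithful on the simple objects outside $\AC_Z$. By (ii), each simple $T \in \AC_U$ comes from one of them, since $T \simeq j^*(j_!T/N)$.
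\end{proof}

A {\em length category} is an abelian category in which each object $X$ has finite composition length $\ell(X)$. Simple objects are always counted up to isomorphism, and the maximum of the empty set is taken to be $0$.

\begin{prop}\label{lengths}
In a recollement \eqref{rec}, $\AC$ is a length category with finitely many simple objects if and only if $\AC_Z$ and $\AC_U$ are. In that case
\begin{equation}\label{compare}
\ell(Y) \leq \ell(j_!Y) \leq m\, \ell(Y) \qquad \text{for all } Y \in \AC_U,
\end{equation}
where $m$ is the maximum of $\ell(j_!T)$ over the simple objects $T \in \AC_U$.
\end{prop}

\begin{proof}
The simple objects are counted by Proposition \ref{simples}(iii). If $\AC$ is a length category then so is $\AC_Z$. Moreover $j^*$ is exact and sends each simple object to a simple object or to zero, so $Y \simeq j^*j_!Y$ has length at most $\ell(j_!Y)$.

Conversely, suppose that $\AC_Z$ and $\AC_U$ are length categories with finitely many simple objects. Then $m$ is finite by Proposition \ref{simples}(ii), and right exactness of $j_!$ gives $\ell(j_!Y) \leq m\,\ell(Y)$. Each $X \in \AC$ now has finite length, because $j_!j^*X \to X$ has cokernel in $\AC_Z$.
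\end{proof}

\section{Length categories with enough projectives}\label{covers}

In this section we express the existence of projective covers as an inequality.

An epimorphism $X \to M$ is {\em essential} if no proper subobject of $X$ maps onto $M$. It is immediate that a composite of essential epimorphisms is essential. A {\em projective cover} is an essential epimorphism from a projective object. As in \cite{Wig23}, having {\em enough projectives} means that each object has a projective cover.

Let $\CC$ be a length category with finitely many simple objects. For $X \in \CC$ put
\[
h(X) := \sum_{S} \dim_{\End(S)} \Hom(X,S),
\]
where $S$ runs over the simple objects of $\CC$. This is the length of the head of $X$, although we will use only the formula. The function $h$ is subadditive on short exact sequences and equals $1$ on simple objects, so $h(X) \leq \ell(X) < \infty$.

\begin{prop}\label{criterion}
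The category $\CC$ has enough projectives if and only if there is a constant $c \geq 0$ such that $\ell(X) \leq c\,h(X)$ for all $X \in \CC$.
\end{prop}

\begin{proof}
Suppose each simple object $S$ is a quotient of a projective object $P_S$, and let $c = \max_S \ell(P_S)$. We use induction on $\ell(X)$. If $X \neq 0$, choose an epimorphism $f \colon X \to S$ with $S$ simple, lift $P_S \to S$ to a map $P_S \to X$, and let $X'$ be the cokernel of this lift. Then $f$ does not factor through $X'$. So $X'$ is a proper quotient of $X$ with $h(X') \leq h(X) - 1$, and
\[
\ell(X) \leq c + \ell(X') \leq c + c\,h(X') \leq c\,h(X).
\]

Conversely, suppose the inequality holds, and fix $M \in \CC$. Let $\phi \colon X \to M$ be an essential epimorphism. A maximal subobject of $X$ does not map onto $M$, so it contains $\ker \phi$. Every map from $X$ to a simple object therefore factors through $\phi$. Hence $h(X) = h(M)$, and $\ell(X) \leq c\,h(M)$.

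We may thus choose an essential epimorphism $P \to M$ with $\ell(P)$ as large as possible (the identity of $M$ is one candidate). Given any epimorphism $E \to P$, let $E' \subset E$ be a subobject of least length that maps onto $P$. Then $E' \to P$ is essential, and hence so is $E' \to P \to M$. By the choice of $P$ we have $\ell(E') \leq \ell(P)$, so $E' \to P$ is an isomorphism. Thus every epimorphism onto $P$ splits, which means that $P$ is projective.
\end{proof}

The first half of the proof did not require $P_S \to S$ to be essential. So for $\CC$ our use of ``enough projectives'' agrees with the usual one, that every object is a quotient of a projective object.

\section{Recollements with enough projectives}\label{gluing}

We now prove the main result (Theorem \ref{main}) and apply it to stratifications (Corollary \ref{finite}). Throughout, $\Ext^1$ denotes the Yoneda group of extensions.

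\subsection{The main result}

\begin{thm}\label{main}
Let \eqref{rec} be a recollement in which $\AC_Z$ and $\AC_U$ (equivalently, $\AC$) are length categories with finitely many simple objects. Assume that
\begin{equation}\label{extfinite}
\dim_{\End_{\AC}(S)} \Ext^1_{\AC}(L,S) < \infty
\end{equation}
for all simple objects $L, S$ of $\AC$ with $L \in \AC_Z$ and $S \notin \AC_Z$. Then $\AC$ has enough projectives exactly when $\AC_Z$ and $\AC_U$ do.

If instead \eqref{extfinite} holds in $\AC^{op}$, then $\AC$ has enough injectives exactly when $\AC_Z$ and $\AC_U$ do.
\end{thm}

\begin{proof}
We apply Proposition \ref{criterion} in all three categories. For an object of the Serre subcategory $\AC_Z$, the numbers $\ell$ and $h$ are the same in $\AC_Z$ as in $\AC$. By Proposition \ref{simples}(i) and (iii),
\begin{equation}\label{heads}
h(K) = h(j^*K) \qquad \text{if $K \in \AC$ has no nonzero quotient in $\AC_Z$.}
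\end{equation}

Suppose that $\ell \leq c\,h$ on $\AC$. Then the same holds on $\AC_Z$. It also holds on $\AC_U$, since \eqref{compare} and \eqref{heads} give
\[
\ell(Y) \leq \ell(j_!Y) \leq c\,h(j_!Y) = c\,h(Y).
\]

Conversely, suppose that $\ell \leq c_Z\,h$ on $\AC_Z$ and $\ell \leq c_U\,h$ on $\AC_U$. Given $X \in \AC$, let $K$ be the image of $j_!j^*X \to X$, and consider the exact sequence
\[
0 \to K \to X \to Q \to 0.
\]
Since $Q$ lies in $\AC_Z$ and is a quotient of $X$,
\begin{equation}\label{one}
\ell(Q) \leq c_Z\,h(Q) \leq c_Z\,h(X).
\end{equation}
Since $K$ is a quotient of $j_!j^*X$, it has no nonzero quotient in $\AC_Z$. Also $j^*K \simeq j^*X$, so \eqref{compare} and \eqref{heads} give
\begin{equation}\label{two}
\ell(K) \leq m\,\ell(j^*X) \leq m\,c_U\,h(j^*X) = m\,c_U\,h(K).
\end{equation}
It remains to bound $h(K)$. Put
\[
e(-) := \sum_{S \notin \AC_Z} \dim_{\End(S)} \Ext^1_{\AC}(-,S),
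\]
the sum being over simple objects. Let $d$ be the maximum of $e(L)$ over the simple objects $L \in \AC_Z$; it is finite by \eqref{extfinite}. Each functor $\Ext^1_{\AC}(-,S)$ is half exact, so $e(Q) \leq d\,\ell(Q)$. Only simple objects $S \notin \AC_Z$ contribute to $h(K)$, and for each of them there is an exact sequence of $\End(S)$-modules
\[
\Hom(X,S) \to \Hom(K,S) \to \Ext^1_{\AC}(Q,S).
\]
Summing dimensions gives
\begin{equation}\label{three}
h(K) \leq h(X) + d\,\ell(Q).
\end{equation}
Together, \eqref{one}, \eqref{two} and \eqref{three} yield
\begin{equation}\label{bound}
\ell(X) = \ell(Q) + \ell(K) \leq \bigl(c_Z + m\,c_U(1 + d\,c_Z)\bigr)\,h(X).
\end{equation}
The constant does not depend on $X$, so $\AC$ has enough projectives.

The statement about injectives is the same result for the opposite categories, which form a recollement with the left and right adjoints interchanged.
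\end{proof}

\begin{remark}
A projective cover of a simple object has $h = 1$, so the constant in \eqref{bound} is an explicit bound on its length. Note also that \eqref{extfinite} is necessary for $\AC$ to have enough projectives. Indeed, if $L = P/N$ with $P$ projective, then $\Ext^1_{\AC}(L,S)$ is a quotient of $\Hom(N,S)$, whose dimension is at most $\ell(N)$.
\end{remark}

\subsection{Stratifications over a field}

Let $\km$ be a field. In this subsection all categories and functors are $\km$-linear. An abelian category is {\em finite over $\km$} if it is a length category with finitely many simple objects, finite dimensional $\Hom$-spaces and enough projectives. Up to equivalence, these are the categories of finite dimensional modules over finite dimensional $\km$-algebras (see \cite[Theorem 5.1]{CW22}).

A {\em stratification} of $\AC$ by a finite poset $\Lambda$, in the sense of \cite{Wig23}, includes an abelian category $\AC_\Gamma$ for each downward closed subset $\Gamma \subset \Lambda$, with $\AC_\emptyset = 0$ and $\AC_\Lambda = \AC$. It also includes {\em strata categories} $\AC_\lambda$ for $\lambda \in \Lambda$, and a recollement
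\[
\AC_{\Gamma \setminus \{\lambda\}} \to \AC_\Gamma \to \AC_\lambda
\]
whenever $\lambda$ is maximal in $\Gamma$. We will not need the compatibility conditions between these recollements.

\begin{cor}\label{finite}
A $\km$-linear abelian category stratified by a finite poset is finite over $\km$ exactly when all of its strata categories are.
\end{cor}

\begin{proof}
By induction on the size of the poset, it suffices to show that in a recollement \eqref{rec}, $\AC$ is finite over $\km$ if and only if $\AC_Z$ and $\AC_U$ are. A length category has finite dimensional $\Hom$-spaces if and only if its simple objects have finite dimensional endomorphism rings. So, by Propositions \ref{simples}(iii) and \ref{lengths}, either hypothesis makes all three categories length categories with finitely many simple objects and finite dimensional $\Hom$-spaces. By Theorem \ref{main} it remains only to check \eqref{extfinite}.

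Let $0 \to S \to E \to L \to 0$ be an extension, with $L \in \AC_Z$ and $S \notin \AC_Z$ simple. The map $j^*S \to j^*E$ is an isomorphism, so by adjunction $S \to j_*j^*S$ extends to $E$. The extension is therefore the pullback of \eqref{unit} along a map $L \to C$. Hence $\Ext^1_{\AC}(L,S)$ is a quotient of $\Hom(L,C)$. It is thus finite dimensional over $\km$, and so also over $\End(S)$.
\end{proof}

\end{document}
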